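\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{assumption}[thrm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}_F(E)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dto}{\stackrel{d}{\to}}
\allowdisplaybreaks

\title{\Large\bf A Short Proof of the Limit Theorems\\ for Some Critical Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a critical superprocess with finite second moments and an intrinsically
ultracontractive spatial motion. Ren, Song and Zhang proved a Kolmogorov estimate,
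a Yaglom theorem and a conditional central limit theorem for $X$. We give a short
proof of all three under the same assumptions. We first obtain almost sure
extinction and the Kolmogorov estimate together, from a one-sided linear bound.
We then obtain the other two theorems together, by comparing a Laplace--Fourier
transform of $X_t$ with the probability of extinction at a later time. In the
Yaglom theorem the test function needs only to be integrable, rather than square
integrable, with respect to the invariant measure of the mean semigroup.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

For a critical Galton--Watson process $\{Z_n\}$ with $Z_0=1$ and offspring variance
$\sigma^2\in(0,\infty)$, the theorems of Kolmogorov and Yaglom state that
\[
 nP(Z_n>0)\to\frac{2}{\sigma^2},\qquad
 P\Big(\frac{Z_n}{n}>x\,\Big|\,Z_n>0\Big)\to e^{-2x/\sigma^2},\quad x\ge0;
\]
see \cite{KNS}. Joffe and Spitzer \cite{JS} extended them to finitely many types.
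In that setting there is a third theorem: a linear functional that vanishes on the
limiting type distribution is of order $\sqrt n$ and has a two-sided exponential
limit law. See Athreya and Ney \cite{AN} and, for branching Markov processes,
Asmussen and Hering \cite{AH}.

For superprocesses, Evans and Perkins \cite{EP} proved the first two theorems in the
case of quadratic branching. Ren, Song and Zhang \cite{RSZ} proved all three for
spatially dependent branching mechanisms with finite second moments. Ren, Song and
Sun \cite{RSS1} reproved the first two, under slightly weaker assumptions, by spine
and two-spine decompositions; see also \cite{Pow,HHKW} for particle systems. Horton,
Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR} allowed non-local
branching. They assume almost sure extinction, and also a lower bound on the
branching variance which, for local branching, fails if the variance vanishes on a
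set of positive measure. Infinite variance is treated in \cite{RSS2,CKM}. We know
of no proof of the third theorem for superprocesses other than the one in \cite{RSZ}.

The purpose of this paper is to prove the three theorems of \cite{RSZ} by two short
arguments. Write $v_t(x)=-\log\P_{\delta_x}(\|X_t\|=0)$.

The first argument identifies the shape of $v_t$. Dropping the nonlinear term from
the equation for $v_t$ shows that, after normalization, $v_t$ is asymptotically
\emph{at most} the principal eigenfunction. The two functions have the same
integral, so no lower bound is needed. This step does not require knowing that
$v_t\to0$. It yields extinction along with its rate.

The second argument shows that the Laplace--Fourier transform of $X_t$, with both
scalings $t^{-1}$ and $t^{-1/2}$ present, agrees up to $o(1/t)$ with an extinction
probability at a suitable later time. The Yaglom theorem and the central limit
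theorem, including its independence assertion, can then be read off from the
Kolmogorov estimate.

As a result, the only nonlinear equation we study is the one for $v_t$. We do not
need the separate extinction argument of \cite[Lemma 3.3]{RSZ}, nor the asymptotics
of the log-Laplace equation uniformly over all initial functions, which are the core
of that paper \cite[Lemmas 3.4 and 3.5]{RSZ}. The Croft--Kingman lemma, the change of
conditioning and the chain of four approximating random vectors used there also
disappear. No spine decomposition or excursion measure on path space is used.
The outside results we rely on are Jentzsch's theorem, which is needed to state the
theorems, and textbook formulas for superprocesses from \cite{Li}. All of them are
stated below, and the estimate we need for the mean semigroup is proved here.

Several ingredients come from earlier work. Reducing the survival problem to a
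scalar equation for a reciprocal is the classical scheme of \cite{JS,AH,RSZ,Pow}.
Passing from a one-sided bound to $L^1$ convergence is the argument of Scheff\'e's
lemma. Deducing a Yaglom theorem from extinction probabilities at later times goes
back at least to Slack \cite{Sl}. Conditioning at time $t-s$ and bounding the
remaining conditional mean in $L^2$ is taken from \cite{RSZ}. What we add is the
one-sided route to extinction and its rate, and the use of Slack's comparison at
both scales at once.

\subsection{Superprocesses and assumptions}

The setting is that of \cite{RSZ}. The state space $E$ is a locally compact separable
metric space, carrying a $\sigma$-finite Borel measure $m$ of full support. The
spatial motion $\{\xi_t,\Pi_x\}$ is a Hunt process on $E$ with semigroup $\{P_t\}$.
It may be killed, and all functions vanish at the cemetery point. The branching rate
$\beta\ge0$ is a bounded Borel function, and the branching mechanism is
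\[
 \varphi(x,z)=-a(x)z+b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy),\qquad z\ge0.
\]
Here $a$ and $b\ge0$ are bounded Borel functions and $n$ is a kernel with
$\sup_x\int_0^\infty y^2n(x,dy)<\infty$. Put
\[
 \alpha=\beta a,\qquad A=\beta\Big(2b+\int_0^\infty y^2n(\cdot,dy)\Big),\qquad
 K=\sup_E(|\alpha|+A).
\]
As in \cite{RSZ}, the branching is not degenerate: $m(A>0)>0$.

Let $\M$ be the space of finite measures on $E$, and write $\la f,\mu\ra=\int f\,d\mu$
and $\|\mu\|=\la1,\mu\ra$. The superprocess $\{X_t,\P_\mu\}$ is the $\M$-valued Markov
process such that, for bounded Borel $f\ge0$,
\begin{equation}\label{laplace}
 \P_\mu e^{-\la f,X_t\ra}=e^{-\la u_f(t,\cdot),\mu\ra},
\end{equation}
where $u_f$ is the unique locally bounded non-negative solution of
\[
 u_f(t,x)+\Pi_x\int_0^t\beta(\xi_s)\varphi(\xi_s,u_f(t-s,\xi_s))\,ds=\Pi_xf(\xi_t).
\]
Its mean is $\P_\mu\la f,X_t\ra=\la T_tf,\mu\ra$, where
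$T_tf(x)=\Pi_x[e^{\int_0^t\alpha(\xi_s)ds}f(\xi_t)]$. In particular,
\begin{equation}\label{comp}
 e^{-Kt}P_tf\le T_tf\le e^{Kt}P_tf,\qquad f\ge0.
\end{equation}

\begin{assumption}\label{A1}
For each $t>0$, $P_t$ has a continuous, strictly positive density $p(t,x,y)$ with
respect to $m$, and $\int_Ep(t,x,y)\,m(dx)\le1$. The functions
$x\mapsto\int_Ep(t,x,y)^2m(dy)$ and $x\mapsto\int_Ep(t,y,x)^2m(dy)$ are continuous and
$m$-integrable.
\end{assumption}

Let $\la\cdot,\cdot\ra_m$ and $\|\cdot\|_2$ be the inner product and norm of
$L^2(E,m)$, and let a hat denote the adjoint. By \eqref{comp} and the Radon--Nikodym
theorem, $T_t$, like $P_t$, is a Hilbert--Schmidt operator with a strictly positive
kernel. The inequalities \eqref{comp} also hold for the adjoints.

Jentzsch's theorem \cite[Theorem V.6.6]{Sch} says that the spectral radius of such an
operator is a positive simple eigenvalue with a strictly positive eigenfunction. It
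provides real numbers $\widetilde\lambda_0,\lambda_0$ and strictly positive functions
in $L^2(E,m)$ with
\[
 P_t\widetilde\phi_0=e^{\widetilde\lambda_0t}\widetilde\phi_0,\quad
 \widehat P_t\widetilde\psi_0=e^{\widetilde\lambda_0t}\widetilde\psi_0,\quad
 T_t\phi_0=e^{\lambda_0t}\phi_0,\quad
 \widehat T_t\psi_0=e^{\lambda_0t}\psi_0 .
\]
We normalize them by $\|\widetilde\phi_0\|_2=\|\phi_0\|_2=
\la\widetilde\phi_0,\widetilde\psi_0\ra_m=\la\phi_0,\psi_0\ra_m=1$. We take the versions
for which the first three identities hold at every point, as in \cite{RSZ}.

\begin{assumption}\label{A2}
The function $\widetilde\phi_0$ is bounded, and for each $t>0$ there is $c_t<\infty$ such
that $p(t,x,y)\le c_t\widetilde\phi_0(x)\widetilde\psi_0(y)$ for all $x,y\in E$.
\end{assumption}

\begin{assumption}\label{A3}
The process is critical: $\lambda_0=0$.
\end{assumption}

\begin{assumption}\label{A4}
The probabilities $q_t(x)=\P_{\delta_x}(\|X_t\|=0)$ lie in $(0,1)$ for all $t>0$ and
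$x\in E$, and $\inf_Eq_{t_0}>0$ for some $t_0>0$.
\end{assumption}

These four assumptions are in force throughout.

\subsection{Main results}

Put $l(dx)=\psi_0(x)m(dx)$, $l(f)=\la f,\psi_0\ra_m$ and $\|f\|_l=l(|f|)$. Let $\C_p$ be
the set of real Borel functions with $l(|f|^p)<\infty$. Lemma \ref{l:mean} shows that $l$
is finite and $\phi_0$ is bounded. Hence $\C_2\subset\C_1$, and the first of the constants
\[
 \nu=\tfrac12\,l(A\phi_0^2),\qquad \sigma_f^2=\int_0^\infty l\big(A(T_sf)^2\big)\,ds
\]
lies in $(0,\infty)$. For $\mu\ne0$, write $\P_{t,\mu}=\P_\mu(\,\cdot\mid\|X_t\|\ne0)$. The
symbol $\dto$ means convergence in distribution under $\P_{t,\mu}$ as $t\to\infty$.
Let $W$ be an exponential random variable with mean $\nu$.

The next three statements are Theorems 1.5, 1.6 and 1.9 of \cite{RSZ}, except that
the second is stated there for $f\in\C_2$.

\begin{thrm}\label{t:K}
For every $M>0$, uniformly over $\mu\in\M$ with $\|\mu\|\le M$,
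\[
 \lim_{t\to\infty}t\,\P_\mu(\|X_t\|\ne0)=\nu^{-1}\la\phi_0,\mu\ra .
\]
\end{thrm}

\begin{thrm}\label{t:Y}
For $f\in\C_1$ and non-zero $\mu\in\M$, we have $t^{-1}\la f,X_t\ra\dto l(f)W$.
\end{thrm}

\begin{thrm}\label{t:C}
Let $f\in\C_2$ with $l(f)=0$. Then $\sigma_f^2<\infty$ and, for non-zero $\mu\in\M$,
\[
 \big(t^{-1}\la\phi_0,X_t\ra,\ t^{-1/2}\la f,X_t\ra\big)\dto\big(W,\ G(f)\sqrt W\big),
\]
where $G(f)\sim\mathcal N(0,\sigma_f^2)$ is independent of $W$.
\end{thrm}

The two corollaries in \cite{RSZ} follow as well.

\begin{cor}\label{cor}
Let $\mu\ne0$. For $f\in\C_1$ we have $\la f,X_t\ra/\la\phi_0,X_t\ra\dto l(f)$, and
$X_t/\la\phi_0,X_t\ra\to l$ vaguely in $\P_{t,\mu}$-probability. For $f$ as in Theorem
\ref{t:C},
\[
 \Big(t^{-1}\la\phi_0,X_t\ra,\ \frac{\la f,X_t\ra}{\sqrt{\la\phi_0,X_t\ra}}\Big)\dto(W,G(f)).
\]
\end{cor}

\subsection{Examples}

All the spatial motions listed in \cite[Subsection 1.4]{RSZ} are covered, since our
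assumptions are the same. Here is a case in which the classes $\C_1$ and $\C_2$ are explicit.

\begin{example}
Let $\xi$ have generator $d^2/dx^2$ and be killed on leaving $E=(0,\pi)$. Let $m$ be
Lebesgue measure, $\beta=1$ and $\varphi(x,z)=-z+z^2$. Assumptions \ref{A1}--\ref{A3}
follow from the sine expansion of the heat kernel, and
$\phi_0=\psi_0=\sqrt{2/\pi}\,\sin$. Comparison with the equation $v'=v-v^2$ gives
$-\log q_t\le(1-e^{-t})^{-1}$, so Assumption \ref{A4} holds. The function $x^{-p}$ is in
$\C_2$ only for $p<1$, whereas Theorem \ref{t:Y} applies to it for all $p<2$.
\end{example}

\section{Preliminaries}

We write $\|\cdot\|_\infty$ for the supremum norm on $E$, and $f\lesssim g$ if $f\le Cg$
for some constant $C$. Results of \cite{Li} are applied to a killed motion in the usual
way, by adjoining the cemetery point and then restricting measures to $E$.

\subsection{The mean semigroup}

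By criticality, $T_t\phi_0=\phi_0$ and $l(T_tf)=l(f)$. Hence $\|T_tf\|_l\le\|f\|_l$.
Also $l(\phi_0)=1$.

The following lemma is a weak form of the kernel estimate which \cite{RSZ} takes from
\cite{DS,KS}. The splitting argument that opens the proof is a standard one in the theory of
intrinsic ultracontractivity; see \cite[Section 3]{DS}.

\begin{lemma}\label{l:mean}
The measure $l$ is finite, $\phi_0$ is bounded, and $T_tf$ is bounded for $f\in\C_1$ and
$t>0$. There are $c,\gamma>0$ such that, for $f\in\C_1$ and $t\ge1$,
\begin{equation}\label{mix}
 \|T_tf-l(f)\phi_0\|_\infty\le ce^{-\gamma t}\|f\|_l,\qquad \|T_tf\|_\infty\le c\|f\|_l .
\end{equation}
\end{lemma}

\begin{proof}
Choose an $m$-integrable $h$ with $0<h\le\psi_0$. Take $N$ so large that
$B=\{\widetilde\psi_0>Nh\}$ satisfies
$c_1\int_B\widetilde\phi_0\widetilde\psi_0\,dm\le\frac12e^{\widetilde\lambda_0}$.
Splitting the integral over $E\setminus B$ and $B$, we get
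\[
 e^{\widetilde\lambda_0}\widetilde\psi_0=\widehat P_1\widetilde\psi_0
 \le N\widehat P_1h+\tfrac12e^{\widetilde\lambda_0}\widetilde\psi_0 .
\]
Together with \eqref{comp} and Assumption \ref{A2}, this gives, $m$-a.e.,
\[
 \widetilde\psi_0\lesssim\widehat P_1h\lesssim\widehat T_1\psi_0=\psi_0
 \lesssim\widehat P_1\psi_0\lesssim\widetilde\psi_0 .
\]
So all these functions are comparable. It follows that $l(1)\lesssim\int hP_11\,dm<\infty$,
and that for $t>0$
\begin{equation}\label{smooth}
 |T_tf|\le e^{Kt}P_t|f|\le C_t\|f\|_l\,\widetilde\phi_0\quad\text{on }E.
\end{equation}
In particular $T_tf$ is bounded, and so is $\phi_0=T_1\phi_0$.

Let $H$ be the closed $T_1$-invariant subspace of complex $L^2(E,m)$ on which $l$ vanishes.
A non-zero $f\in H$ cannot have constant argument. Since the kernel of $T_1$ is strictly
positive, $|T_1f|<T_1|f|$, and so $\|T_1f\|_l<\|f\|_l$. Thus every eigenvalue of $T_1$ on $H$
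has modulus less than one. By compactness its spectral radius on $H$ is less than one, so
$\|T_nf\|_2\lesssim e^{-\gamma n}\|f\|_2$ on $H$ for some $\gamma>0$.

For $f\in\C_1$, put $f_0=f-l(f)\phi_0$. By \eqref{smooth}, $T_{1/2}f_0\in H$ and
$\|T_{1/2}f_0\|_2\lesssim\|f\|_l$. For $t\ge1$ and $n=\lfloor t-1\rfloor$, using
\eqref{smooth} again,
\[
 \|T_tf_0\|_\infty\lesssim\|T_{n+1/2}f_0\|_l\le\|\psi_0\|_2\,\|T_nT_{1/2}f_0\|_2
 \lesssim e^{-\gamma t}\|f\|_l .
\]
This is the first bound in \eqref{mix}, and it implies the second.
\end{proof}

\subsection{Extinction probabilities}

Let $v_t=-\log q_t>0$. It decreases in $t$, because the zero measure is a trap, and it is
bounded for $t\ge t_0$. Taking $f\equiv\theta\uparrow\infty$ in \eqref{laplace} and using the
Markov property, we have, for $t>0$ and $s\ge0$,
\begin{equation}\label{ext}
 \P_\mu(\|X_t\|=0)=e^{-\la v_t,\mu\ra},\qquad
 \P_\mu e^{-\la v_t,X_s\ra}=e^{-\la v_{t+s},\mu\ra}.
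\end{equation}
By Taylor's formula, $\beta(x)\varphi(x,z)=-\alpha(x)z+z^2k(x,z)$, where
\[
 k(x,z)=\beta(x)\Big(b(x)+\int_0^\infty y^2\int_0^1(1-r)e^{-ryz}\,dr\,n(x,dy)\Big).
\]
The function $k$ is continuous in $z\ge0$, and $0\le k(x,z)\le k(x,0)=A(x)/2$. Moreover,
$k(x,z)>0$ whenever $A(x)>0$.

In terms of the mean semigroup, the equation for $u_f$ reads \cite[Theorem 2.23]{Li}
\[
 u_f(s,\cdot)=T_sf-\int_0^sT_{s-\tau}\big[u_f(\tau,\cdot)^2k(\cdot,u_f(\tau,\cdot))\big]\,d\tau .
\]
For $t\ge t_0$, \eqref{ext} says that $u_{v_t}(s,\cdot)=v_{t+s}$. Therefore
\begin{equation}\label{veq}
 v_{t+s}=T_sv_t-\int_0^sT_{s-\tau}\big[v_{t+\tau}^2\,k(\cdot,v_{t+\tau})\big]\,d\tau,
 \qquad t\ge t_0,\ s\ge0.
\end{equation}

\subsection{Estimates on moments}

For bounded $f\ge0$, the second moment formula \cite[Section 2.4]{Li} is
\begin{equation}\label{var}
 \P_\mu\la f,X_t\ra^2=\la T_tf,\mu\ra^2+\la\Sigma_tf,\mu\ra,\qquad
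 \Sigma_tf:=\int_0^tT_{t-\tau}\big[A(T_\tau f)^2\big]\,d\tau .
\end{equation}
For $f\in\C_2$, the Cauchy--Schwarz inequality gives $(T_\tau f)^2\le e^{K\tau}T_\tau(f^2)$.
Hence $\Sigma_tf\le e^{Kt}T_t(f^2)$, which is bounded for $t>0$. So \eqref{var} extends to
non-negative $f\in\C_2$ by monotone convergence, and then to all of $\C_2$ by polarization.

\begin{lemma}\label{l:var}
Let $f\in\C_2$ with $l(f)=0$, and let $\mu\in\M$. Then $\sigma_f^2<\infty$,
\[
 \lim_{s\to\infty}\|\Sigma_sf-\sigma_f^2\phi_0\|_l=0,\qquad\text{and}\qquad
 \sup_{t\ge0}\P_\mu\la T_sf,X_t\ra^2\lesssim e^{-2\gamma s}\quad\text{for }s\ge1.
\]
\end{lemma}

\begin{proof}
Put $F_\tau=A(T_\tau f)^2$. For $\tau\le1$ we have $l(F_\tau)\le Ke^Kl(f^2)$. For $\tau\ge1$,
\eqref{mix} gives $\|F_\tau\|_\infty\lesssim e^{-2\gamma\tau}$. Hence
$\sigma_f^2=\int_0^\infty l(F_\tau)\,d\tau<\infty$. Next,
\[
 \|\Sigma_sf-\sigma_f^2\phi_0\|_l\le
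 \int_0^\infty\big\|1_{\{\tau<s\}}T_{s-\tau}F_\tau-l(F_\tau)\phi_0\big\|_l\,d\tau .
\]
The integrand is at most $2l(F_\tau)$ and tends to $0$ as $s\to\infty$ by \eqref{mix}, so
dominated convergence applies. Finally, $\sup_{t\ge0}\|T_t1\|_\infty<\infty$ by \eqref{comp}
and \eqref{mix}, and therefore
\[
 \P_\mu\la T_sf,X_t\ra^2=\la T_{t+s}f,\mu\ra^2+\int_0^t\la T_{t-\tau}F_{s+\tau},\mu\ra\,d\tau
 \lesssim e^{-2\gamma s}.\qedhere
\]
\end{proof}

\subsection{The L\'evy measure of $X_s$}

Fix $s\ge t_0$. The law of $X_s$ is infinitely divisible, with L\'evy--Khintchine
representation \cite[Sections 2.1 and 2.3]{Li}
\[
 u_f(s,x)=\int_Ef(y)\,d_s(x,dy)+\int\big(1-e^{-\la f,\omega\ra}\big)L_s(x,d\omega).
\]
Here $d_s$ is a kernel on $E$ and $L_s$ is a kernel from $E$ to $\M\setminus\{0\}$. Letting
$f\equiv\theta\uparrow\infty$ shows that $d_s=0$ and that $L_s(x,\cdot)$ has total mass
$v_s(x)$. So under $\P_\mu$, $X_s$ is compound Poisson with the finite intensity
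$\int L_s(x,\cdot)\mu(dx)$.

The mean and variance of this compound Poisson law give
\begin{equation}\label{Lmom}
 \int\la g,\omega\ra L_s(x,d\omega)=T_sg(x),\qquad
 \int\la f,\omega\ra^2L_s(x,d\omega)=\Sigma_sf(x)
\end{equation}
for $g\in\C_1$ and $f\in\C_2$. For complex $h$ with $|h|\in\C_1$ and
$\operatorname{Re}h\ge0$, its transform is
\begin{equation}\label{cp}
 \P_\mu e^{-\la h,X_s\ra}=e^{-\la U_sh,\mu\ra},\qquad
 U_sh(x):=\int\big(1-e^{-\la h,\omega\ra}\big)L_s(x,d\omega).
\end{equation}
Note that $\operatorname{Re}U_sh\ge0$ and $|U_sh|\le2v_s$.

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{t:K}}

For $t\ge t_0$, put $\bar v_t=l(v_t)\in(0,\infty)$ and $w_t=v_t/\bar v_t$. Integrating
\eqref{veq} against $l$ gives
\begin{equation}\label{ode}
 \bar v_t-\bar v_{t+s}=\int_t^{t+s}l\big(v_\tau^2\,k(\cdot,v_\tau)\big)\,d\tau .
\end{equation}
Dropping the integral in \eqref{veq} and using \eqref{mix} gives
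\begin{equation}\label{upper}
 v_{t+s}\le T_sv_t\le(\phi_0+ce^{-\gamma s})\,\bar v_t,\qquad s\ge1.
\end{equation}

\emph{Step 1: the shape of $v_t$.}
For fixed $s$, we have $\bar v_{t+s}/\bar v_t\to1$ as $t\to\infty$. This is clear if the
decreasing function $\bar v_t$ has a positive limit. If its limit is zero, then
$\|v_t\|_\infty\to0$ by \eqref{upper}, while \eqref{ode} gives
$0\le\bar v_t-\bar v_{t+s}\le Ks\|v_t\|_\infty\bar v_t$.

Now divide \eqref{upper} by $\bar v_{t+s}$, and let $t\to\infty$ and then $s\to\infty$.
We obtain $\|(w_t-\phi_0)^+\|_\infty\to0$. In particular, $w_t$ is uniformly bounded for
large $t$. Since $l(w_t)=1=l(\phi_0)$,
\begin{equation}\label{shape}
 \|w_t-\phi_0\|_l=2\,l\big((w_t-\phi_0)^+\big)\to0 .
\end{equation}

\emph{Step 2: the size of $v_t$.}
Let $v_\infty$ be the pointwise decreasing limit of $v_t$. By \eqref{ode}, $1/\bar v_t$ is
locally absolutely continuous, with derivative $l(w_t^2k(\cdot,v_t))$ almost everywhere.
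By Step 1 and bounded convergence,
\[
 l\big(w_t^2\,k(\cdot,v_t)\big)\longrightarrow\kappa:=l\big(\phi_0^2\,k(\cdot,v_\infty)\big),
\]
and $\kappa>0$ because $m(A>0)>0$. Hence $t\bar v_t\to1/\kappa$. Then \eqref{upper} gives
$\|v_t\|_\infty=O(1/t)$. So $v_\infty=0$, and thus $\kappa=\nu$. In view of \eqref{shape},
$\|tv_t-\nu^{-1}\phi_0\|_l\to0$.

\emph{Step 3: uniformity.}
By \eqref{veq} with $s=1$ and by \eqref{mix},
\begin{equation}\label{unif}
 \|tv_{t+1}-\nu^{-1}\phi_0\|_\infty\le\|T_1(tv_t-\nu^{-1}\phi_0)\|_\infty+Ct\|v_t\|_\infty^2
 \longrightarrow0 .
\end{equation}
For $\|\mu\|\le M$, the probability $\P_\mu(\|X_t\|\ne0)=1-e^{-\la v_t,\mu\ra}$ differs from
$\la v_t,\mu\ra$ by at most $M^2\|v_t\|_\infty^2=O(t^{-2})$. The theorem follows from
\eqref{unif}. \qed

\subsection{Proofs of Theorems \ref{t:Y} and \ref{t:C}}

Both theorems come from the following limit.

\begin{prop}\label{p:joint}
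Let $0\le g\in\C_1$, and let $f\in\C_2$ with $l(f)=0$. Put $\lambda=l(g)+\sigma_f^2/2$.
For non-zero $\mu\in\M$,
\[
 \lim_{t\to\infty}\P_{t,\mu}\exp\big\{-t^{-1}\la g,X_t\ra+it^{-1/2}\la f,X_t\ra\big\}
 =\frac1{1+\nu\lambda}.
\]
\end{prop}

\begin{proof}
Put $h_t=t^{-1}g-it^{-1/2}f$ and $\rho=1/(\nu\lambda)$. When $\lambda=0$, read
$\rho=\infty$ and $v_\infty=0$. The choice of $\rho$ and \eqref{unif} ensure that
$tv_{\rho t}\to\lambda\phi_0$ uniformly. Fix $s\ge t_0\vee1$ and let $t\ge s+1$. We
compare $\P_\mu e^{-\la h_t,X_t\ra}$ with the probability of extinction by time
$t-s+\rho t$.

By the Markov property at time $t-s$, \eqref{cp} and \eqref{ext},
\[
 \P_\mu e^{-\la h_t,X_t\ra}=\P_\mu e^{-\la U_sh_t,X_{t-s}\ra},\qquad
 e^{-\la v_{t-s+\rho t},\mu\ra}=\P_\mu e^{-\la v_{\rho t},X_{t-s}\ra}.
\]
Set $D_t=tU_sh_t+i\sqrt t\,T_sf$. The map $z\mapsto e^{-z}$ is $1$-Lipschitz on
$\{\operatorname{Re}z\ge0\}$, so \eqref{mix} gives
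\begin{equation}\label{key}
\begin{split}
 t\,\big|\P_\mu e^{-\la h_t,X_t\ra}-e^{-\la v_{t-s+\rho t},\mu\ra}\big|
 &\le\P_\mu\big|\la tU_sh_t-tv_{\rho t},X_{t-s}\ra\big|\\
 &\le c\|\mu\|\,\|D_t-tv_{\rho t}\|_l+\sqrt t\;\P_\mu\big|\la T_sf,X_{t-s}\ra\big| .
\end{split}
\end{equation}

Consider the first term on the right. For $y\ge0$ and $z\in\R$, the quantity
\[
 t\big(1-e^{-y/t+iz/\sqrt t}\big)+i\sqrt t\,z
 =te^{iz/\sqrt t}\big(1-e^{-y/t}\big)+t\big(1+iz/\sqrt t-e^{iz/\sqrt t}\big)
\]
has modulus at most $y+z^2/2$, and it tends to $y+z^2/2$ as $t\to\infty$. By \eqref{Lmom},
$D_t(x)$ is its integral against $L_s(x,d\omega)$, with $y=\la g,\omega\ra$ and
$z=\la f,\omega\ra$. Dominated convergence, first for $L_s(x,\cdot)$ and then for $l$, gives
\[
 \|D_t-tv_{\rho t}\|_l\longrightarrow\big\|T_sg+\tfrac12\Sigma_sf-\lambda\phi_0\big\|_l .
\]

In the second term, the integrand vanishes when $\|X_{t-s}\|=0$. By the Cauchy--Schwarz
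inequality, this term is at most
\[
 \big(t\,\P_\mu(\|X_{t-s}\|\ne0)\big)^{1/2}\big(\P_\mu\la T_sf,X_{t-s}\ra^2\big)^{1/2}.
\]
By Theorem \ref{t:K} and Lemma \ref{l:var}, its upper limit is at most $Ce^{-\gamma s}$,
with $C$ independent of $s$.

Theorem \ref{t:K} also gives
$t(1-e^{-\la v_{t-s+\rho t},\mu\ra})\to\la\phi_0,\mu\ra/(\nu(1+\rho))$, and
$1/(\nu(1+\rho))=\lambda/(1+\nu\lambda)$. Hence \eqref{key} yields
\[
 \limsup_{t\to\infty}\Big|t\big(1-\P_\mu e^{-\la h_t,X_t\ra}\big)
 -\frac{\lambda\la\phi_0,\mu\ra}{1+\nu\lambda}\Big|
 \le c\|\mu\|\,\big\|T_sg+\tfrac12\Sigma_sf-\lambda\phi_0\big\|_l+Ce^{-\gamma s}.
\]
The left side does not depend on $s$. The right side tends to $0$ as $s\to\infty$, by
\eqref{mix} and Lemma \ref{l:var}. Since $1-e^{-\la h_t,X_t\ra}$ vanishes on extinction,
we conclude that
\[
 1-\P_{t,\mu}e^{-\la h_t,X_t\ra}
 =\frac{t\big(1-\P_\mu e^{-\la h_t,X_t\ra}\big)}{t\,\P_\mu(\|X_t\|\ne0)}
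 \longrightarrow\frac{\nu\lambda}{1+\nu\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:Y} and \ref{t:C}]
Let $g\in\C_1$, and let $f\in\C_2$ with $l(f)=0$. By Lemma \ref{l:var}, $\sigma_f^2<\infty$.
For $\theta_1,\theta_2\ge0$ and $\theta_3\in\R$, apply Proposition \ref{p:joint} to
$\theta_1g^++\theta_2g^-$ and $\theta_3f$. The corresponding constant is
$\lambda=\theta_1l(g^+)+\theta_2l(g^-)+\theta_3^2\sigma_f^2/2$. With $G(f)$ independent of
$W$, the limit equals
\[
 \frac1{1+\nu\lambda}=\mathbb E\,e^{-\lambda W}
 =\mathbb E\exp\big\{-\theta_1l(g^+)W-\theta_2l(g^-)W+i\theta_3G(f)\sqrt W\big\}.
\]
Consequently,
\[
 \big(t^{-1}\la g^+,X_t\ra,\ t^{-1}\la g^-,X_t\ra,\ t^{-1/2}\la f,X_t\ra\big)
 \dto\big(l(g^+)W,\ l(g^-)W,\ G(f)\sqrt W\big).
\]
Indeed, each coordinate is tight by the one-dimensional continuity theorems, and a law on
$[0,\infty)^2\times\R$ is determined by its Laplace--Fourier transform. Subtracting the
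second coordinate from the first proves Theorem \ref{t:Y}. Taking $g=\phi_0$ proves
Theorem \ref{t:C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{t:Y}, $t^{-1}\la f-l(f)\phi_0,X_t\ra\dto0$ and
$t^{-1}\la\phi_0,X_t\ra\dto W$. Since $W>0$ almost surely, the first assertion follows.
It implies the second, because every vague neighborhood of $l$ contains one defined by
finitely many continuous functions of compact support, and these belong to $\C_1$.
The last assertion follows from Theorem \ref{t:C} by the continuous mapping theorem.
\end{proof}

\end{document}
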